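\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\fr g}
\newcommand{\h}{\fr h}
\newcommand{\m}{\fr m}
\newcommand{\s}{\fr s}
\newcommand{\z}{\fr z}
\newcommand{\fa}{\fr a}
\newcommand{\fc}{\fr c}
\newcommand{\fl}{\fr l}
\newcommand{\fv}{\fr v}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

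\title[Pseudo-Riemannian g.o. spaces of reductive groups]{Classification of pseudo-Riemannian geodesic orbit spaces $G/H$ with $G$ reductive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the pseudo-Riemannian manifolds, of any signature, whose geodesics are orbits of one-parameter subgroups of a reductive Lie group. Nothing is assumed about the isotropy. After a central enlargement of the group, the cometric is a Casimir form plus terms attached to an explicit list of blocks. The list is not closed under change of real form: the blocks with a noncompact isotropy ideal are one quaternionic family and five octonionic pairs. We also prove that every pseudo-Riemannian geodesic orbit space, with an arbitrary transitive group, is geodesically complete.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

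Let $G$ be a connected Lie group and $H$ a closed subgroup. An invariant pseudo-Riemannian metric on $G/H$ is \emph{$G$-g.o.} if every geodesic is, near each of its points and up to parametrization, an orbit of a one-parameter subgroup of $G$. The condition is local, so we take $H$ connected. We also assume that $\h$ contains no nonzero ideal of $\g$. A Lie algebra is called reductive if it is the direct sum of its center and a semisimple ideal, and a Lie group is called reductive if its Lie algebra is.

Chen, Chen, Yan and Zhu~\cite{CCYZ} have determined the $G$-g.o. metrics when $G$ is compact and simple. We solve the problem for all reductive groups and all signatures. Three difficulties arise once the isotropy is noncompact. A null geodesic may be an orbit only after a change of parameter. The algebra $\h$ need not be algebraic or act semisimply, so the pair $(\g,\h)$ may have no compact form. Finally, almost all geodesics may be orbits while some are not.

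Let $\g$ be reductive. Fix a nondegenerate invariant form $B$ on $\g$ which is the Killing form on $[\g,\g]$, and identify the cotangent space at the origin with $\m=\h^\perp$. A metric is determined by its \emph{energy} $f$, a nondegenerate $\h$-invariant quadratic form on $\m$. When $\h$ is reductive, put
\[
\h'=[\h,\h],\qquad \fc=\text{the centralizer of $\h'$ in $\g$},\qquad \z=\text{the center of $\fc$}.
\]
Then $\z$ commutes with $\h$. The reductive group $\widehat G=G\times\z$ acts on $G/H$, the second factor by right translations.

\begin{table}[htbp]
\centering\small
\caption{The complex pairs, with their standard embeddings.}\label{tab:complex}
\begin{tabular}{@{}lllll@{}}
\toprule
Type & $\g_b$ & $\s_b$ & $\fv_b$ & Range\\
\midrule
I & $\fr{sl}(2n+1)$ & $\fr{sp}(n)$ & $\fr{sl}(2n)\ominus\fr{sp}(n)$ & $n\ge2$\\
II & $\fr{so}(2n+1)$ & $\fr{sl}(n)$ & $\fr{so}(2n)\ominus\fr{gl}(n)$ & $n\ge3$\\
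III & $\fr{sp}(n+1)$ & $\fr{sp}(n)$ & $\fr{sp}(1)$ & $n\ge1$\\
IV$_k$ & $\fr{so}(8+k)$ & $\fr{spin}(7)$ & $\fr{so}(8)\ominus\fr{spin}(7)$ & $k=1,2,3$\\
V$_k$ & $\fr{so}(7+k)$ & $\g_2$ & $\fr{so}(7)\ominus\g_2$ & $k=1,2$\\
\bottomrule
\end{tabular}
\end{table}

A \emph{block} $b$ of $(\g,\h)$ consists of a simple ideal $\g_b$ of $\g$ and an ideal $\s_b\subset\g_b$ of $\h$, such that $(\g_b,\s_b)$ is either a real form of a pair in Table~\ref{tab:complex} or one of these pairs regarded as real. Put $\F=\R$ in the first case and $\F=\C$ in the second. The \emph{block forms} of $b$ are the quadratic forms
\begin{equation}\label{eq:block}
\varphi_b(X)=\tfrac12B(cX_{\fv_b},X_{\fv_b}),\qquad c\in\F,
\end{equation}
where a subscript denotes orthogonal projection. In type V$_1$, triality gives three choices of $\fv_b$ over $\C$. There we allow every $\s_b$-invariant quadratic form in $X_{\g_b\ominus\s_b}$. A block is \emph{admissible} if it appears in Table~\ref{tab:real}, where $\g_2^*$ is the split form of $\g_2$.

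\begin{table}[htbp]
\centering\small
\caption{The admissible blocks.}\label{tab:real}
\begin{tabular}{@{}lllll@{}}
\toprule
& Type & $\g_b$ & $\s_b$ & Range\\
\midrule
1 & I & $\fr{su}(2n+1)$, $\fr{su}(2n,1)$ & $\fr{sp}(n)$ & $n\ge2$\\
2 & II & $\fr{so}(2n+1)$, $\fr{so}(2n,1)$ & $\fr{su}(n)$ & $n\ge3$\\
3 & IV$_k$ & $\fr{so}(8+r,s)$ & $\fr{spin}(7)$ & $1\le r+s\le3$\\
4 & V$_k$ & $\fr{so}(7+r,s)$ & $\g_2$ & $1\le r+s\le2$\\
5 & III & $\fr{sp}(r+1,s)$ & $\fr{sp}(r,s)$ & $r+s\ge1$\\
6 & IV$_1$ & $\fr{so}(5,4)$ & $\fr{spin}(4,3)$ &\\
7 & IV$_1$ & $\fr{so}(9,\C)$ & $\fr{spin}(7,\C)$ &\\
8 & V$_1$ & $\fr{so}(4,4)$, $\fr{so}(5,3)$ & $\g_2^*$ &\\
9 & V$_1$ & $\fr{so}(8,\C)$ & $\g_2(\C)$ &\\
\bottomrule
\end{tabular}
\end{table}

\begin{maintheorem}\label{thm:main}
Let $G$ be reductive.
\begin{enumerate}
\item If a pseudo-Riemannian metric on $G/H$ is $G$-g.o., then $\h$ is reductive and the energy is the restriction to $\m$ of a form
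\begin{equation}\label{eq:main}
Q+q+\sum_b\varphi_b .
\end{equation}
Here $Q$ is an invariant quadratic form on $\g$, $q$ is a quadratic form in the linear functions $B(Z,\cdot)$ with $Z\in\z$, and each $\varphi_b$ is a block form of an admissible block.
\item Conversely, let $\h$ be reductive. If the restriction of a form \eqref{eq:main} to $\m$ is nondegenerate, then it is the energy of a $\widehat G$-g.o. metric.
\end{enumerate}
\end{maintheorem}

Since $\widehat G$ is reductive, the theorem describes, up to coverings, all manifolds which are g.o. for some reductive group. If $\z\subset\h+\z(\g)$, then $G$ and $\widehat G$ induce the same Killing fields, and \eqref{eq:main} gives exactly the $G$-g.o. metrics.

\begin{maincorollary}\label{cor:main}
Let $G$ be reductive, and suppose that no simple ideal of $\h$ is compact or isomorphic to some $\fr{sp}(r,s)$. This holds, for example, when $\h$ is a complex Lie algebra. Then every $G$-g.o. metric is $\widehat G$-naturally reductive, unless $(\g,\h)$ has one of the five blocks in rows 6--9 of Table~\ref{tab:real}.
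\end{maincorollary}

The first of the three difficulties can be removed for every transitive group.

\begin{maintheorem}\label{thm:complete}
Let $G$ be any connected Lie group. Every $G$-g.o. pseudo-Riemannian metric is geodesically complete, and each affinely parametrized geodesic has the form $t\mapsto\exp(tY)x$ with $Y\in\g$.
\end{maintheorem}

Here is an outline of the argument. For Theorem~\ref{thm:complete}, we show that the curvature and the Killing fields are entire functions in normal coordinates. This extends the metric across a missing endpoint, which can then be reached by a non-null geodesic. For Theorem~\ref{thm:main}, we first show that $\h$ meets trivially the nilradical of every parabolic subalgebra containing it. A codimension estimate then lets us replace the center of $\h$ by $\z$. The resulting pair has a compact form. Knop's little Weyl group splits the energy over the simple ideals, and the classification in~\cite{CCYZ} leads to Table~\ref{tab:complex}. It remains to test singular covectors in each real form, which produces Table~\ref{tab:real}.

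The study of g.o. spaces goes back to Kowalski and Vanhecke~\cite{KV} and Gordon~\cite{Go}. The geodesic lemma in arbitrary signature, including the change of parameter for null geodesics, is treated by Du\v sek and Kowalski~\cite{DK}. Du\v sek~\cite{Du} studied spaces of dimensions six and seven in which almost all geodesics, but not all, are orbits. Classifications in indefinite signature have concentrated on low dimensions~\cite{CFZ}, nilmanifolds of small index~\cite{NW,CZZ} and groups of Heisenberg type~\cite{FMN1,FMN2}. For semisimple groups, Wolf and Chen~\cite{WC} listed the real forms of the Riemannian weakly symmetric spaces. We compare such real forms with Theorem~\ref{thm:main} in Section~\ref{sec:examples}.

Several ideas come from earlier work. The Hamiltonian form of the g.o. condition is due to T\'oth~\cite{To}. Losev~\cite{Lo} reduced the computation of little Weyl groups to simple factors. Polynomial recurrences for the derivatives of the Jacobi operator appear in Jentsch~\cite{Je}. The equation behind row 6 of Table~\ref{tab:real} is also the g.o. equation of a $15$-dimensional group of Heisenberg type treated in~\cite{FMN1}. We make no classification claim for nonreductive $G$.

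Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:complete} proves Theorem~\ref{thm:complete}. Sections~\ref{sec:isotropy} and~\ref{sec:simple} reduce the classification to blocks. Section~\ref{sec:blocks} examines their real forms, and Section~\ref{sec:final} concludes the proof.

\section{Preliminaries}\label{sec:prelim}

This section contains the algebraic form of the g.o. condition and three external results. We write $\nabla F$ for the $B$-gradient of a quadratic form $F$, and put $\xi_F(X)=[\nabla F(X),X]$. If $F$ extends $f$ from $\m$ to $\g$, then for $X\in\m$ the class of $\nabla F(X)$ modulo $\h$ depends only on $f$.

\begin{lemma}\label{lem:geodesic}
The geodesic with initial covector $X\in\m$ is $t\mapsto\exp(tY)H$ if and only if $Y\in\nabla F(X)+\h$ and $[Y,X]=0$.
\end{lemma}
\begin{proof}
The geodesic is this orbit exactly when $X$ is a critical point on $T^*(G/H)$ of the energy minus the momentum of $Y$. The derivative along the fiber gives the first condition. The derivative along the $G$-orbit gives $B(Y,[\g,X])=0$, which is the second.
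\end{proof}

By Theorem~\ref{thm:complete}, whose proof is independent of this section, the metric is therefore $G$-g.o. exactly when
\begin{equation}\label{eq:go}
\xi_F(X)\in[\h,X]\qquad\text{for all }X\in\m .
\end{equation}
In the same way, a $\widehat G$-invariant metric is $\widehat G$-g.o. exactly when
\begin{equation}\label{eq:gohat}
\xi_F(X)\in[\h+\z,X]\qquad\text{for all }X\in\m .
\end{equation}
Both conditions are linear in $F$, and we use them for degenerate forms as well.

\begin{lemma}\label{lem:compact}
Let $G$ be compact and semisimple, and let $F$ be an $H$-invariant quadratic form on $\m$. The following are equivalent.
\begin{enumerate}
\item $F$ satisfies \eqref{eq:go}.
\item The vector field $\xi_F$ annihilates the $H$-invariant polynomials on $\m$.
\item $F$ is algebraic over the restrictions to $\m$ of the $G$-invariant polynomials.
\end{enumerate}
\end{lemma}
\begin{proof}
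Invariant polynomials separate the orbits of a compact group. Under (2), the flow of $\xi_F$ thus preserves each $H$-orbit, which gives (1). Under (1), $dF_X$ vanishes on $\m\cap[\g,X]$. For generic $X$, the common kernel in $\m$ of the differentials of the $G$-invariants is the tangent space of $\m\cap\Ad(G)X$. So $dF$ depends linearly on these differentials, which gives (3). Under (3), the vector $\nabla F(X)$ is generically congruent modulo $\h$ to a combination of gradients of $G$-invariants. These commute with $X$. Hence $\xi_F$ is tangent to the generic $H$-orbits, and (2) follows.
\end{proof}

We use the main theorem of~\cite{CCYZ} in the following form, which is read off from its Tables~1 and~2.

\begin{theorem}[Chen--Chen--Yan--Zhu]\label{thm:ccyz}
Let $G$ be compact and simple, and let $H\ne G$.
\begin{enumerate}
\item Every $H$-invariant quadratic form satisfying \eqref{eq:go} is a linear combination of $B(X,X)$, block forms, and forms $B(Z,X)^2$, where $Z$ is central in the centralizer of a simple ideal of $\h$.
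\item Let $(\g,\s)$ be a compact block. Put $\s^+=\fr u(n)$ in type \textup{II} and $\s^+=\s$ otherwise. Then every block form $\varphi$ satisfies $\xi_\varphi(X)\in[\s^+,X]$ for all $X\in\s^\perp$.
\end{enumerate}
\end{theorem}

The next statement is \cite[Section~6]{Kn}, applied to the complexification of $G/H$.

\begin{theorem}[Knop]\label{thm:knop}
Let $G$ be compact and semisimple. Let $\mathcal Z$ be the algebra of complex polynomials on $\m$ which are algebraic over the restrictions of the $G$-invariants. There are a subspace $\fr e$ of a Cartan subalgebra and a reflection group $W$ on $\fr e$, induced by elements of the Weyl group, with a graded isomorphism $\mathcal Z\cong\C[\fr e]^W$. For each $G$-invariant polynomial $I$, it sends $I|_\m$ to $I|_{\fr e}$.
\end{theorem}

We also need Kostant's theorem~\cite{Ko}, which holds in every signature; see~\cite{Ov}.

\begin{theorem}[Kostant]\label{thm:kostant}
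Let $\g=\h\oplus\fr w$ be an effective naturally reductive decomposition. The ideal $\bar\g=\fr w+[\fr w,\fr w]$ has a nondegenerate invariant form which restricts to the metric on $\fr w$ and makes $\fr w$ orthogonal to $\h\cap\bar\g$.
\end{theorem}

When $\g$ is reductive, the dual of this form is an invariant quadratic form on $\g^*$, and its restriction to $\m$ is twice the energy.

\section{Geodesic completeness}\label{sec:complete}

In this section, $G$ is arbitrary and $M=G/H$ carries a $G$-g.o. metric $g$. A Killing field has constant length along each of its orbits. Hence the non-null geodesics are affinely parametrized orbits, and they are complete.

Fix $o\in M$, put $V=T_oM$, and let $\mathcal D\subset V$ be the domain of $\exp_o$. For a tensor field $T$ and $v\in\mathcal D$, let $\widehat T(v)$ be the parallel transport of $T(\exp_ov)$ back to $o$ along the radial geodesic.

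\begin{lemma}\label{lem:entire}
If $T$ is the curvature tensor or a Killing field from $\g$, then $\widehat T$ extends to a real analytic function on all of $V$.
\end{lemma}
\begin{proof}
Write the Taylor series of a component of $\widehat T$ as $\sum_jP_j(v)/j!$, with $P_j\in\R[V]$ homogeneous of degree $j$. Let $v$ be non-null, with geodesic $\exp(tY)o$. Parallel transport along this geodesic differs from $\exp(tY)_*$ by a one-parameter group of linear maps of $V$. So the components of $\widehat T(tv)$ are matrix coefficients of a one-parameter group in a dimension $N$ independent of $v$. The Hankel matrix $(P_{i+j})$ therefore has rank at most $N$ over the field $\R(V)$, and $S=\sum_jP_jz^j$ is a rational function of $z$.

Write $S=A/D$, where $A,D\in\R[V][z]$ are coprime over $\R(V)$ and $D$ is primitive. There are $a,b\in\R[V][z]$ with $D(aS+b)=c$ for some nonzero $c\in\R[V]$. Let $\pi$ be a prime factor of $c$. Power series over $\R[V]/(\pi)$ form a domain, in which $D\ne0$. Hence $\pi$ divides $aS+b$. Cancelling the primes of $c$ one at a time, we find that $D$ is a unit in $\R[V][[z]]$. Thus $D(0)$ is a nonzero constant, and the $P_j$ satisfy a monic recurrence with coefficients in $\R[V]$. They grow at most exponentially on compact subsets of $V_\C$, so the Taylor series is entire. It agrees with $\widehat T$ on the connected set $\mathcal D$.
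\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\gamma\colon[0,b)\to M$ be a geodesic with $b<\infty$. By Lemma~\ref{lem:entire}, its Jacobi equation in a parallel frame extends analytically to $\R$. Choose $t_0<b$ so close to $b$ that no nonzero solution vanishes at both $t_0$ and $b$. Put $o=\gamma(t_0)$ and $v_0=(b-t_0)\dot\gamma(t_0)$.

For $v\in V$, let $J(v)\in\operatorname{End}V$ be the value at $t=1$ of the solution of
\[
\ddot{\mathcal J}+\widehat R(tv)(\mathcal J\,\cdot\,,v)v=0,\qquad \mathcal J(0)=0,\quad\dot{\mathcal J}(0)=I .
\]
The tensor $\hat g_v=g_o(J(v)\cdot,J(v)\cdot)$ is analytic on $V$ and equals $\exp_o^*g$ on $\mathcal D$. By the choice of $t_0$, it is nondegenerate at $v_0$. Let $\Omega$ be a normal neighborhood of $v_0$ for $\hat g$. The set $\Omega\cap\mathcal D$ is open and nonempty. So there is a non-null $\hat g$-geodesic $c\colon[0,1]\to\Omega$ with $c(0)\in\mathcal D$ and $c(1)=v_0$. For small $s$, the curve $\exp_oc(s)$ is a non-null geodesic of $M$. It extends to a complete geodesic $\tilde c$.

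For Killing fields $Y,Y'$ from $\g$, the analytic functions
\[
g_o\bigl(\widehat Y(c(s)),\widehat{Y'}(c(s))\bigr)\qquad\text{and}\qquad g(Y,Y')(\tilde c(s))
\]
agree for small $s$, and hence at $s=1$. The second defines a bilinear form of rank $\dim M$ on $\g$. Therefore the vectors $\widehat Y(v_0)$ span $V$. It follows that $\dot\gamma(t)=Y_t(\gamma(t))$ for $t$ near $b$, where the curve $Y_t\in\g$ is continuous up to $t=b$. Integrating $Y_t$ in $G$ shows that $\gamma(t)$ converges as $t\to b$. So $\gamma$ extends past $b$, and $M$ is complete.

Now let $\gamma\colon\R\to M$ be a nonconstant geodesic. By hypothesis, some $Y\in\g$ is tangent to $\gamma$ near $0$, with $Y(\gamma(0))=\dot\gamma(0)$. As $Y$ is a Jacobi field along $\gamma$, we have $Y(\gamma(t))=(1+kt)\dot\gamma(t)$ for all $t$. If $k=0$, we are done. Otherwise the hypothesis at $t_1=-1/k$ gives $Y'\in\g$ with $Y'(\gamma(t))=(1+k'(t-t_1))\dot\gamma(t)$. Then $Y'-(k'/k)Y$ equals $\dot\gamma$ along $\gamma$.
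\end{proof}

\section{The isotropy algebra}\label{sec:isotropy}

From now on $\g$ is reductive. In this section, $f$ is the energy of a $G$-g.o. metric. We show that $\h$ is reductive and then remove its center. Nilpotent elements are understood to lie in $[\g,\g]$.

\begin{proposition}\label{prop:reductive}
We have $\h=\h'\oplus\fa$, where $\h'$ is semisimple and $\fa$ is the center of $\h$. Moreover, $\fa_\C$ contains no nonzero nilpotent element.
\end{proposition}
\begin{proof}
Let $\fr p\supset\h$ be a parabolic subalgebra of $\g$, with nilradical $\fr n=\fr p^\perp\subset\m$. Take $X\in\m\cap\fr p$ and $N\in\fr n$. The invariant polynomials are constant on the line $X+\C N$, so the line meets only finitely many complex adjoint orbits. One orbit contains all but finitely many of its points. Hence $N\in[\g,X+tN]$ for almost all real $t$. Lemma~\ref{lem:geodesic} gives $df_{X+tN}(N)=0$ for these $t$, and therefore for $t=0$.

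Thus $\fr n$ is $f$-orthogonal to $\m\cap\fr p=(\h+\fr n)^\perp$. Since $f$ is nondegenerate,
\[
\dim\m\ge\dim\fr n+\dim(\h+\fr n)^\perp=\dim\m+\dim(\h\cap\fr n).
\]
So $\h\cap\fr n=0$.

Let $\fr u$ be the unipotent radical of the algebraic hull of the projection of $\h$ to $[\g,\g]$. By the Borel--Tits theorem~\cite{BT}, we can choose $\fr p$ with $\fr u\subset\fr n$. Then $[\h,\operatorname{rad}\h]\subset\h\cap\fr u=0$, so $\h$ is reductive. A nilpotent element of $\fa$ is central in the hull. It lies in $\fr u$ and is therefore zero. Hence the linear map which sends an element of $\fa$ to its semisimple part is injective, and so is its complexification.
\end{proof}

The algebra $\fc$ is reductive and contains $\fa$. Put $\fa_0=\fa\cap\z$ and $\m_0=\fa^\perp\cap\fc$. We have orthogonal decompositions
\[
\g=\h'\oplus\fc\oplus\fr r,\qquad \m=\m_0\oplus\fr r .
\]
The $\h'$-module $\fr r$ has no trivial summand. So $f=f_0\oplus f_1$, with nondegenerate forms $f_0$ on $\m_0$ and $f_1$ on $\fr r$.

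\begin{lemma}\label{lem:codim}
The set $\Sigma$ of those $U\in(\m_0)_\C$ which commute with some $A\in\fa_\C\setminus(\fa_0)_\C$ has codimension at least two.
\end{lemma}
\begin{proof}
We work over $\C$. Let $\fc_A$ be the centralizer of $A$. The annihilator of $\m_0\cap\fc_A$ in $\fc$ is $\fa+[\fc,A]$. An element of $\fa\cap[\fc,A]$ commutes with $A$, so it is nilpotent by Jacobson's lemma. It vanishes by Proposition~\ref{prop:reductive}. Hence $\m_0\cap\fc_A$ has codimension $\dim\fc-\dim\fc_A$ in $\m_0$.

Write $A=A_s+A_n$. The semisimple parts lie in one toral subalgebra, so only finitely many Levi subalgebras $\fl$ occur as their centralizers. The nilpotent parts form a commutative subspace $\fr u$, which lies in the nilradical of a Borel subalgebra of each such $\fl$. Fix $\fl$ and the nilpotent orbit $\mathcal O\subset\fl$ of $A_n$, and put $\dim\mathcal O=2d$. If $d=0$, we obtain the single subspace $\m_0\cap\fl$. Its codimension is at least two, because $\fl\ne\fc$. If $d\ge1$, then $\dim(\mathcal O\cap\fr u)\le d$ by \cite[Section~3.3]{CG}. The subspace $\m_0\cap\fc_A$ depends only on the line $\C A_n$ and has codimension at least $2d$. The union of these subspaces thus has codimension at least $2d-(d-1)\ge2$.
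\end{proof}

\begin{proposition}\label{prop:center}
The form $f$ extends to an $(\h'+\fc)$-invariant quadratic form $F$ on $\fc\oplus\fr r$ such that $\xi_F$ annihilates all $(\h'+\z)$-invariant polynomials on $(\h'+\z)^\perp=[\fc,\fc]\oplus\fr r$.
\end{proposition}
\begin{proof}
For $P\in\fr r$, equation \eqref{eq:go} gives $[\nabla f_1(P),P]\in\fr r$. Pairing with $\fc$ shows that $f_1$ is $\fc$-invariant. For $X=U+P$ with $U\in\m_0$, Lemma~\ref{lem:geodesic} gives $Y\in\fc$ and $A\in\h'$ such that $Y\equiv\nabla f_0(U)$ modulo $\fa$ and
\begin{equation}\label{eq:split}
[Y+\nabla f_1(P)+A,\;U+P]=0 .
\end{equation}
The $\fc$-component of \eqref{eq:split} is $[Y,U]=0$.

Consider the linear system $[Y,U]=0$, $Y\equiv\nabla f_0(U)$ modulo $\fa$, for an unknown $Y\in\fc/\fa_0$. Outside $\Sigma$ it has at most one solution. It is solvable for all real $U$, and hence on the whole complement of $\Sigma$. The solution $Y(U)$ is regular there and homogeneous of degree one. By Lemma~\ref{lem:codim} it is linear, and by uniqueness it is real and $\fa$-equivariant. Since $f_0$ is nondegenerate, $Y(\m_0)$ is an invariant complement to $\fa/\fa_0$ in $\fc/\fa_0$. All its elements generate geodesics, so this decomposition is naturally reductive. It is effective, because an abelian ideal of a reductive Lie algebra is central. By Theorem~\ref{thm:kostant}, $f_0$ extends to an invariant form $F_0$ on $\fc$.

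Put $F=F_0\oplus f_1$. For $U\notin\Sigma$, uniqueness shows that the element $Y$ in \eqref{eq:split} lies in $\nabla F_0(U)+\z$. Hence $\xi_F(X)\in[\h'+\z,X]$. Let $S\subset(\fc\oplus\fr r)_\C$ be the set of points at which $\xi_F$ annihilates all $(\h'+\z)$-invariant polynomials. It is Zariski closed, contains $\m_\C$, and is stable under the connected complex group of $\fc$. For $U\notin\Sigma$, the annihilator of $\m_0+[\fc,U]$ in $\fc$ is $\fa_0$. So the conjugates of $(\m_0)_\C$ are dense in $(\fa_0^\perp\cap\fc)_\C$, which contains $[\fc,\fc]$. Therefore $S$ contains $[\fc,\fc]\oplus\fr r$. The field $\xi_F$ takes values in $\fr r$, and every invariant on $[\fc,\fc]\oplus\fr r$ extends to $\fc\oplus\fr r$ by orthogonal projection. This proves the assertion.
\end{proof}

\section{Reduction to the simple ideals}\label{sec:simple}

We now obtain \eqref{eq:main}, without yet restricting the real forms of the blocks. In Table~\ref{tab:complex}, the centralizer of $\s_b$ in $\g_b$ is $\C$, $\C$, $\fr{sp}(1)$, $\fr{so}(k)$ and $\fr{so}(k)$, respectively. So a simple ideal carries at most one pair from the table, except in type III with $n=1$. In that case, the presence of two pairs forces $\fv_b\subset\h_\C$, and both block forms vanish on $\m$. We discard such pairs.

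\begin{proposition}\label{prop:blocks}
The energy of a $G$-g.o. metric is the restriction to $\m$ of a form $Q+q+\sum_b\varphi_b$, where $b$ runs over all blocks.
\end{proposition}
\begin{proof}
The algebra $\h'+\z$ contains the center of $\g$. The complexification of $(\h'+\z)\cap[\g,\g]$ is the Lie algebra of a reductive algebraic subgroup of $\Int(\g_\C)$. We may therefore pass to compact forms $\fl\subset\fr k$ of this subalgebra and of $[\g,\g]_\C$. Let $F$ be as in Proposition~\ref{prop:center}, regarded as a complex polynomial on $\fl^\perp$. Its real and imaginary parts satisfy Lemma~\ref{lem:compact}(2). Hence $F$ lies in the algebra $\mathcal Z\cong\C[\fr e]^W$ of Theorem~\ref{thm:knop} for the pair $(\fr k,\fl)$.

Every element of $\mathcal Z$ is invariant under $\h'+\fc$, since this algebra preserves $\fl^\perp_\C$ and annihilates the invariant polynomials. The module $[\fc,\fc]\oplus\fr r$ has no nonzero vector fixed by $\h'+\fc$. So $\mathcal Z$ has no element of degree one, and $W$ fixes no nonzero vector of $\fr e$. As $W$ is a reflection group, $\fr e$ is a sum of pairwise inequivalent, absolutely irreducible modules $\fr e_j$. The quadratic elements of $\mathcal Z$ are spanned by the forms $F_j$ which correspond to the squared norms of the projections onto the $\fr e_j$.

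Fix $j$, and choose a simple ideal $\fr k_i$ to which $\fr e_j$ projects nontrivially. The kernel of $\fr e\to\fr k_i$ is $W$-stable, so it is a sum of other components. Hence the squared norm of the $\fr e_j$-component factors through the Cartan subalgebra of $\fr k_i$. It is thus integral over the invariants of $\fr k_i$, and the same holds for $F_j$. In particular, $F_j$ takes finitely many values on each fiber of the surjective linear map
\[
\fl^\perp\longrightarrow(\fl\cap\fr k_i)^\perp\cap\fr k_i .
\]
It is therefore the pullback of a quadratic form on the target, which is again integral over the invariants of $\fr k_i$. By Lemma~\ref{lem:compact}, the real and imaginary parts of that form satisfy \eqref{eq:go} for $(\fr k_i,\fl\cap\fr k_i)$. The subalgebra $\fl\cap\fr k_i$ is proper, because $\h$ contains no ideal of $\g$.

Apply Theorem~\ref{thm:ccyz}(1). A simple ideal $\s$ of $\fl\cap\fr k_i$ complexifies to an ideal of $\h'_\C$. An element $Z$ which is central in the centralizer of $\s$ in $\fr k_i$ commutes with $\h'$ and with $\fc$. So $Z\in\z_\C$, and $B(Z,\cdot)$ vanishes on $\fl^\perp$. We conclude that $F$ agrees on $\fl^\perp$ with a complex linear combination of the Killing forms of the simple ideals and of complex block forms.

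Now take real parts on $\g$. On an absolutely simple ideal, the unique pair from Table~\ref{tab:complex} is stable under conjugation and defines a block with $\F=\R$. On a complex simple ideal, a pair and its conjugate define a block with $\F=\C$. Thus $F=Q+\sum_b\varphi_b$ on $[\fc,\fc]\oplus\fr r$. On $\z\oplus[\fc,\fc]\oplus\fr r$, the difference of the two sides is $(\h'+\fc)$-invariant. It has no mixed terms with $\z$, so it is a form $q$ as required.
\end{proof}

\section{The real forms of the blocks}\label{sec:blocks}

Here we treat one block at a time and omit the index $b$, except on $\g_b$. Let $\fr p\subset\g_b$ be the off-diagonal part of the matrices in Table~\ref{tab:complex}. For example, $\fr p_\C=\operatorname{Hom}(\C^k,\C^8)$ for a real form of type IV$_k$. Let $\fr n$ be the normalizer of $\s$ in $\g_b$.

Rows 1--4 of Table~\ref{tab:real} are all blocks with compact $\s$, except those of type III. Row 5 contains the latter. Rows 6--9 are the remaining blocks of types IV$_1$ and V$_1$. This follows by inspecting the real structure on the defining module. For $\fr{so}(8)$, at least one of the three $8$-dimensional modules is self-conjugate, and it is real because its restriction to $\g_2$ has a trivial summand of multiplicity one.

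\begin{lemma}\label{lem:octonion}
For the complex pairs of types \textup{IV}$_1$ and \textup{V}$_1$, and for all $y\in\fv$ and $v\in\fr p$, there is $A\in\s$ with $[A,y]=0$ and $Av=yv$.
\end{lemma}
\begin{proof}
Here $\fr p=\C^8$ or $\C^7$. Let $\s_y$ be the centralizer of $y$ in $\s$. Suppose that $w\in\fr p$ is orthogonal to $\s_yv$, and put $\eta=v\wedge w\in\fr{so}(\fr p)=\s\oplus\fv$. Then $\eta_\s\perp\s_y$. We must show that $B(y,\eta)=0$.

\emph{Type} IV$_1$. The space $\fv$ is spanned by seven Clifford generators $J_i$. In the compact form, the vectors $J_iv$ are an orthonormal basis of $v^\perp$ when $v$ is a unit vector. Hence $|\eta_\fv|^2$ is a fixed multiple of $|\eta|^2$ for all decomposable $\eta$. Differentiating along $\mathrm{SO}(8)$-orbits gives $[\eta_\s,\eta_\fv]=0$. This polynomial identity persists over $\C$.

Identify $\s$ with $\fr{so}(\fv)$. The condition $\eta_\s\perp\s_y$ means that $\eta_\s=y\wedge\alpha$ for some $\alpha\in\fv$. If $y\wedge\alpha\ne0$, then $(y\wedge\alpha)\eta_\fv=0$ implies $B(y,\eta_\fv)=0$. If $y\wedge\alpha=0$, then $\eta\in\fv$. The Clifford relations show that a nonzero element of $\fv$ has rank at least four on $\C^8$. So $\eta=0$.

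\emph{Type} V$_1$. The space $\fv$ consists of the operators $L_x=x\times\cdot$, where $\times$ is the cross product of $\C^7$. For $x\ne0$, the rank of $L_x$ is six or four, and its image lies in $x^\perp$. Write $y=L_x$. The condition $\eta_\s\perp\s_y$ means that $\eta_\s=(x\wedge\alpha)_\s$ for some $\alpha\in\C^7$. Thus
\[
v\wedge w-x\wedge\alpha=L_u\qquad\text{for some }u\in\C^7 .
\]
Since $L_xx=0$, we have $B(y,x\wedge\alpha)=0$. So $B(y,\eta)$ is a multiple of $\langle x,u\rangle$. If $u\ne0$, the rank of $L_u$ forces $v,w,x,\alpha$ to be a basis of its image. Hence $\langle x,u\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:admissible}
The block forms of an admissible block satisfy \eqref{eq:gohat}.
\end{proposition}
\begin{proof}
It suffices to find, for each $X\in\g_b\ominus\s$, an element $A\in\s^+$ with $\xi_\varphi(X)=[A,X]$. Indeed, $\s^+\subset(\h+\z)\cap\g_b$, and the $\g_b$-component of an element of $\m$ is orthogonal to $\s$.

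In rows 1--4, the algebra $\s^+$ generates a compact group. By Theorem~\ref{thm:ccyz}(2) and complexification, $\xi_\varphi$ annihilates its invariant polynomials on $\g_b\ominus\s$. These separate the orbits, so $\xi_\varphi$ is tangent to every orbit.

In row 5, we have $X=x+v$ with $x\in\operatorname{Im}\mathbb H$ and $v\in\mathbb H^{r,s}$. We need $A\in\fr{sp}(r,s)$ with $Av=vx$. By Witt's theorem, $\fr{sp}(r,s)v$ is the real orthogonal complement of $v$ whenever $v\ne0$. This contains $vx$.

Rows 6--9 follow from Lemma~\ref{lem:octonion}, since a real linear system which has a complex solution has a real one. In type V$_1$, the forms \eqref{eq:block} for the three choices of $\fv$ span all invariant quadratic forms on $\C^7\otimes\C^2$.
\end{proof}

\begin{proposition}\label{prop:failure}
Suppose that a block is neither admissible nor of type \textup{III}. Then there are $y\in\fv$ and $v\in\fr p$ for which no $A\in\fr n$ satisfies
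\begin{equation}\label{eq:test}
[A,y]=0,\qquad [A,v]=[y,v].
\end{equation}
\end{proposition}
\begin{proof}
The algebra $\s$ is noncompact. Choose a Cartan involution of $\g_b$ which preserves $\s$~\cite{Mo}. It preserves $\fv$. It cannot fix $\fv$ pointwise, because the subalgebra generated by $\fv$ contains $\s$. So $\fv$ contains a nonzero diagonalizable element $y$ with real eigenvalues, and we may assume that $1$ is an eigenvalue on the defining module.

\emph{Type} I, with $\g_b=\fr{sl}(2n+1,\F)$. Use the symplectic form to write $\fr p=\F^{2n}\oplus\F^{2n}$. An element $A_0\in\s$ acts as $(A_0,A_0)$, the element $y$ acts as $(y,-y)$, and the center of $\fr n$ acts by scalars $(t,-t)$. Take $v=(w,w)$, where $w$ is not an eigenvector of $y$. Then \eqref{eq:test} gives $(A_0+t)w=yw$ and $(A_0-t)w=-yw$. Hence $yw=tw$, a contradiction.

\emph{Type} I, with $\g_b$ unitary. Here $\fr p=\C^{2n}$, and $A$ acts as $A_0+it$ with $A_0\in\s$ and $t\in\R$. The Hermitian and symplectic forms differ by an invertible antilinear map $j$. It commutes with $\s$ and anticommutes with $\fv$. Choose $w\ne0$ with $yw=w$, so that $y(jw)=-jw$, and take $v=w+jw$. Since $A$ preserves the eigenspaces of $y$, equation \eqref{eq:test} gives $(A_0+it)w=w$ and $(A_0+it)jw=-jw$. The second equation says that $(A_0-it)w=-w$. Thus $it=1$, which is impossible.

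\emph{Type} II, with $\fr n=\fr{gl}(n,\F)$. Put $V=\F^n$. Then $\fv=\Lambda^2V\oplus\Lambda^2V^*$ and $\fr p=V\oplus V^*$. In this case take $y\in\Lambda^2V$ and $v\in V^*$ with $[y,v]\ne0$. We have $[y,v]\in V$, while $[A,v]\in V^*$.

\emph{Type} II, with $\fr n=\fr u(r,s)$. Here $\fr p=\C^{r,s}$, and $\fv$ acts antilinearly. Choose $w\ne0$ with $yw=w$, and take $v=w+iw$. Then \eqref{eq:test} gives $Aw=w$ and $A(iw)=-iw$. This contradicts the complex linearity of $A$.

\emph{Types} IV$_2$, IV$_3$ \emph{and} V$_2$. Let $d=8$ or $7$, and view $v$ as a map $\C^k\to\C^d$. If $\F=\R$, then $v$ must intertwine antilinear structures on these two spaces. The structures are both real, or both quaternionic in the case $\g_b=\fr{so}^*(10)$. Below, all subspaces and maps are chosen compatible with them.

The $\pm1$-eigenspaces of $y$ in $\C^d$ are dual spaces $V$ and $V^*$, of dimension four or three. The centralizer of $y$ in the complex algebra $\fr{spin}(7)$ or $\g_2$ is $\fr{sl}(V)$. Choose a plane $U\subset V$, and let $U^0\subset V^*$ be its annihilator. Since $k\ge2$, we can choose surjections $v_+\colon\C^k\to U$ and $v_-\colon\C^k\to U^0$ with nondegenerate kernels. Take $v=v_++v_-$. A solution of \eqref{eq:test} is a pair $(A_0,C)\in\fr{sl}(V)\oplus\fr{so}(k,\C)$ with
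\[
A_0v_+=v_+(C+1),\qquad A_0v_-=v_-(C-1).
\]
The map $C$ preserves both kernels, and it is traceless on the two quotients. Hence $\tr(A_0|_U)=\dim U$ and $\tr(A_0|_{U^0})=-\dim U^0$. As $U^0$ is dual to $V/U$, we obtain $\tr(A_0|_V)=\dim V$, a contradiction.
\end{proof}

\section{Proof of the classification}\label{sec:final}

The blocks of type III need a separate argument, because $\fv_b$ normalizes $\s_b$ and may be linked to other simple ideals of $\g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An invariant form $Q$ has $\xi_Q=0$, and the gradient of $q$ lies in $\z$. Together with Proposition~\ref{prop:admissible}, this shows that every form \eqref{eq:main} satisfies \eqref{eq:gohat}. These forms are invariant under $\h'+\fc$, which contains $\h+\z$. Part (2) follows.

Now let $f$ be the energy of a $G$-g.o. metric. By Proposition~\ref{prop:reductive}, $\h$ is reductive. Among the expressions for $f$ given by Proposition~\ref{prop:blocks}, choose one with the fewest nonzero terms from inadmissible blocks. Let $\varphi$ be the sum of these terms. By linearity, for every $X\in\m$ there is $A\in\h+\z$ with
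\begin{equation}\label{eq:rest}
[\nabla\varphi(X)-A,X]=0 .
\end{equation}
Suppose that a block $b$ occurs in $\varphi$, with coefficient $c\ne0$ in \eqref{eq:block}.

Assume first that $b$ is not of type III. The projection of $\h+\z$ to $\g_b$ lies in the normalizer of $\s_b$. The vector $X=y+v$ of Proposition~\ref{prop:failure} is orthogonal to this normalizer, so it lies in $\m$. The $\g_b$-component of $A$, divided by $c$, then solves \eqref{eq:test}, a contradiction. Hence all blocks in $\varphi$ have $\g_b=\fr{sp}(n+1,\F)$ and $\fv_b=\fr{sl}(2,\F)$.

\emph{Step 1.} The space $\fr p=\F^{2n}\otimes\F^2$ of the block lies in $\m$. Let $X\in\m$ have $\fv_b$-component $x\ne0$. Replace its $\fr p$-component by $w\otimes e$, where $w\ne0$ and $e$ is not an eigenvector of $x$. The $\fv_b$-component of \eqref{eq:rest} gives $A_{\fv_b}=tx$ with $t\in\F$. The $\fr p$-component gives $(c-t)w\otimes xe\in\F^{2n}\otimes e$. Hence
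\begin{equation}\label{eq:forced}
A_{\fv_b}=cx .
\end{equation}

Let $\fv'$ be the projection of $\h+\z$ to $\fv_b$. It is a reductive subalgebra containing $\h\cap\fv_b$. The possible $x$ fill the annihilator of $\h\cap\fv_b$ in $\fv_b$. So \eqref{eq:forced} gives $\dim\fv'+\dim(\h\cap\fv_b)\ge\dim\fv_b$. Either $\fv'=\fv_b$, or $\F=\C$ and $\fv'=\h\cap\fv_b$ is a real form of $\fv_b$. If $\fv'\subset\h$, then \eqref{eq:forced} shows that $\nabla\varphi_b(X)\in\h$ for all $X\in\m$. Then $\varphi_b$ vanishes on $\m$, contrary to minimality.

So some simple ideal $\fl$ of $\h$ projects isomorphically onto $\fv_b$ and has a nonzero projection $\iota_j(\fl)$ to another simple ideal $\g_j$. Write $A=A^\fl+A'$, where $A^\fl\in\fl$ and $A'$ commutes with $\fl$. By \eqref{eq:forced}, $A^\fl$ is the preimage of $cx$. It can thus be any nonzero element of $\fl$.

\emph{Step 2.} Suppose that $\fl$ also projects nontrivially to a third ideal $\g_{j'}$. Choose $y\in\fl$ not commuting with $A^\fl$, and put
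\[
X=x+w\otimes e+\iota_j(y)+\iota_{j'}(y').
\]
For a suitable $y'\in\fl$, this vector is orthogonal to $\fl$, and then it lies in $\m$. The $\g_j$-component of $\nabla\varphi(X)$ commutes with $\iota_j(y)$. So \eqref{eq:rest} gives $[A^\fl,y]=0$, a contradiction. Hence $\fl\subset\g_b\oplus\g_j$. On $\m$, the components of $X$ in $\fv_b$ and in $\iota_j(\fl)$ therefore determine each other by an $\fl$-equivariant isomorphism.

\emph{Step 3.} Suppose that $\g_j$ carries a term $\varphi_j$ of $\varphi$. Step~1 applied to that block gives $\iota_j(\fl)=\fv_j$. By Step~2, $\varphi_j$ agrees on $\m$ with a block form of $b$, contrary to minimality. So $\nabla\varphi$ has no $\g_j$-component.

Let $\fr q\subset\m$ be the annihilator in $\g_j$ of the projection of $\h$. Apply \eqref{eq:rest} to $X=x+w\otimes e+x'+P$, where $P\in\fr q$ and $x'\in\iota_j(\fl)$ is determined by $x$. The bracket $[A,x']$ lies in $\iota_j(\fl)$, and $[A,P]$ is orthogonal to $\iota_j(\fl)$. Hence $[A,P]=0$, that is,
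\[
[A^\fl,P]=-[A',P].
\]
Take a real $\fr{sl}_2$-triple in $\fl$. Let $A^\fl$ be its lowering element, and let $P$ be a highest weight vector. The right side has the weight of $P$, and the left side has a smaller weight. Both sides vanish, so $P$ has weight zero. Thus $\fl$ acts trivially on $\fr q$, and hence on the quotient of $\g_j$ by the projection of $\h$. It follows that $[\fl,\g_j]=\iota_j(\fl)$. So $\iota_j(\fl)$ is an ideal, and $\g_j=\iota_j(\fl)$. By Step~2, $\varphi_b$ agrees on $\m$ with an invariant form on $\g_j$, and it can be absorbed in $Q$. This contradicts minimality once more. Therefore $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The hypotheses exclude all rows of Table~\ref{tab:real}, so $f$ is the restriction of $Q+q$. Each function $B(Z,\cdot)$ with $Z\in\z$ is, up to sign, the momentum of a central element of the Lie algebra $\widehat\g$ of $\widehat G$. Thus $f$ is the restriction of an invariant quadratic form on $\widehat\g^*$. Since $f$ is nondegenerate, the gradient of this form maps the cotangent space onto an invariant complement of the isotropy algebra. Every vector of this complement generates a geodesic, by Lemma~\ref{lem:geodesic}. This is natural reductivity.
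\end{proof}

\section{Real forms of the Riemannian examples}\label{sec:examples}

Three examples show how Theorem~\ref{thm:main} differs from the compact classification.

\begin{example}
Let $G/H=\mathrm{SO}_0(n+1,n)/\mathrm{GL}^+(n,\R)$ with $n\ge3$. This is a real form of the weakly symmetric space $\mathrm{SO}(2n+1)/\mathrm U(n)$, on which all invariant metrics are g.o. So for every invariant metric on $G/H$, equation \eqref{eq:go} holds on a Zariski open set, and almost every geodesic is an orbit. The block is not admissible, however. Only the multiples of the Killing metric are $G$-g.o. On $\mathrm{SO}_0(5,4)/\mathrm{Spin}_0(4,3)$, by contrast, all metrics in the two-parameter invariant family are $G$-g.o.
\end{example}

\begin{example}
The passage to $\widehat G$ in Theorem~\ref{thm:main}(2) is needed. Let $G/H=\mathrm{SL}(3,\R)/\mathrm{SL}(2,\R)$, so that $\m=\z\oplus\R^2\oplus(\R^2)^*$. Every nondegenerate form $Q+q$ gives a $\widehat G$-naturally reductive metric. Let $q\ne0$, and take $X=Z+v+\alpha$ with three nonzero components and $\alpha(v)=0$. Equation \eqref{eq:go} asks for $A\in\fr{sl}(2,\R)$ with $Av=tv$ and $\alpha A=t\alpha$, where $t\ne0$. Such an $A$ would have trace $2t$. So the metric is not $G$-g.o., although its analogue on $\mathrm{SU}(3)/\mathrm{SU}(2)$ is.
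\end{example}

\begin{example}
The isotropy algebra need not act semisimply. Let $\g=\fr{sl}(2,\R)\oplus\R$ and $\h=\R(E,1)$, with $E\ne0$ nilpotent. An invariant form on $\g$ which is nonzero on $\fr{sl}(2,\R)$ is nondegenerate on $\m$, and it defines a $G$-g.o. Lorentzian metric. This pair has no compact form. Proposition~\ref{prop:center} is the step which brings such pairs into the classification.
\end{example}

\end{document}
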